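\documentstyle[prl,aps]{revtex}
\begin{document}
\draft
\title{Probability Distribution of Total Transmission in Random Waveguides with Arbitrary Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability distribution of total transmission through a many-mode random waveguide is obtained for any ratio of the sample length to the absorption length. Its logarithm is found exactly to leading order in the dimensionless conductance $g$, over the whole range of transmission, in terms of elliptic integrals. The result is the same with and without time reversal symmetry. It joins the known distribution for nonabsorbing samples to the lognormal distribution for strong absorption, and it gives all cumulants and all moments of the transmission eigenvalues. For any nonzero absorption the distribution differs from every nonabsorbing one, so that its variance does not determine it. Its logarithm has an inflection point at which the slope measures the largest transmission eigenvalue. The far tail decays at a rate equal to the average transmittance.
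\end{abstract}
\pacs{42.25.Bs, 42.25.Dd, 05.40.-a}

Interference correlates the intensity at distant points on the output face of a random medium, and the total transmission therefore fluctuates far more than a sum of independent speckle spots would. Stoytchev and Genack \cite{SG} measured the distribution of these fluctuations in strongly absorbing waveguides. They found that the theory for nonabsorbing samples \cite{NvR,KK} described their data once the conductance was adjusted to reproduce the measured variance, and they proposed that the variance alone fixes the distribution. In this Letter, we derive the distribution at arbitrary absorption. The solution shows why the one-parameter description is accurate near the peak for moderate absorption and how it fails in the tail.

We consider a waveguide with $N$ modes, length $L$, mean free path $\ell$ and diffusive absorption length $L_a$. Its transmission and reflection matrices are $t$ and $r$. The total transmission for incoming mode $a$ is $T_a=(t^\dagger t)_{aa}$, its normalized value is $s_a=T_a/\langle T_a\rangle$, and the transmittance is $T={\rm tr}\,t^\dagger t$. We write
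\[
g=N\ell/L,\qquad \alpha=L/L_a ,
\]
so that $g$ is the conductance the sample would have without absorption. The index $\beta$ is 1 with time reversal symmetry and 2 without it.

For $\alpha=0$ and $g\gg1$, the Laplace transform of $P(s_a)$ is $e^{-\Phi(x)}$ with \cite{NvR,KK}
\begin{equation}
\Phi(x)=g\,{\rm arcsinh}^2\sqrt{x/g}. \label{old}
\end{equation}
The extension to arbitrary $g$ without absorption was given for $\beta=2$ in Ref.\ \cite{vL}. The proposal of Ref.\ \cite{SG} is to keep Eq.\ (\ref{old}) in absorbing samples with $g$ replaced by $g'=2/[3\,{\rm var}(s_a)]$, which implies a tail $\exp(-g's_a)$.

The closest earlier treatment of absorption is that of Brouwer \cite{Br}. He derived a hierarchy of equations from which low moments can be found one at a time, and he obtained complete distributions for $\alpha\gg1$, where $s_a$ is lognormal. The number of coupled equations grows exponentially with the order of the moment, and the distribution at intermediate $\alpha$ was left open. The density of transmission eigenvalues with absorption has since been studied by simulation \cite{Yam}. Gaspard and Goetschy \cite{GG1,GG2}, extending the method of Nazarov \cite{Naz}, obtained a nonlinear transport equation for this density. They solved it numerically in the absorbing case and pointed out an analogy with the spherical pendulum. The average density, however, does not determine the probability of very large $T_a$, since rare samples may have an eigenvalue outside its support. The calculation below includes such samples.

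We use the isotropic model of Refs.\ \cite{MPB,Br} in continuous form. Let $z$ be the distance from the output face in units of $\ell$, with $0\le z\le Z=L/\ell$, and let $\gamma=\ell^2/2L_a^2>0$. The vectors $b$ and $c$ of forward and backward amplitudes obey the It\^o equations
\begin{equation}
db=dW\,c+\frac{1+\gamma}{2}\,b\,dz,\qquad
dc=dW^\dagger b+\frac{1-\gamma}{2}\,c\,dz, \label{model}
\end{equation}
with $c(0)=0$. The complex Gaussian matrix $dW$ has $\langle dW_{ij}dW_{kl}\rangle=0$ and
\[
\langle dW_{ij}dW_{kl}^*\rangle=(\delta_{ik}\delta_{jl}+\delta_{\beta1}\delta_{il}\delta_{jk})\,dz/N',\qquad N'=N+2-\beta .
\]
Forward scattering only rotates the mode basis. Its effect is to make the incident wave a uniformly distributed unit vector $e$, independent of $W$, so that $T_a=|te|^2$. As in Ref.\ \cite{Br}, the diffusive limit means $N\to\infty$ followed by $Z\to\infty$ at fixed $\alpha$.

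The distribution in this limit is as follows. For each real $n$, let
\[
S(u)=\kappa+nu^2,\qquad D(u)=\sqrt{S(u)^2-4\alpha^2u(1-u)},
\]
where $\kappa$ is the unique number for which $S>2\alpha\sqrt{u(1-u)}$ on $0\le u\le1$ and
\begin{equation}
\int_0^1\frac{du}{D}=1. \label{kappa}
\end{equation}
Then, for $\beta=1$ and 2, $P(s_a)=\exp[-gI(s_a)+o(g)]$, with $I$ given parametrically by
\begin{eqnarray}
I&=&n^2\int_0^1\frac{u^2\,du}{D}, \label{rate}\\
s_a&=&\frac{\sinh\alpha}{\alpha}\,(\kappa+n)\exp\left[-\int_0^1\frac{(S-D)\,du}{2(1-u)D}\right]. \label{sa}
\end{eqnarray}
As $n$ runs over the real line, $s_a$ increases from 0 to $\infty$, and $s_a=1$ at $n=0$. The precise meaning is that $-g^{-1}\ln{\rm Prob}$ tends to $I(s_a)$, where Prob is the probability of a value above $s_a$ if $s_a>1$ and below $s_a$ if $s_a<1$.

We obtain this from a formula for the moments which holds at every $Z$ and $\gamma$. For $\nu>-1$, put
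\[
A=u(1+\nu u),\quad B=2\gamma(1-u),\quad \Sigma=u_0+\nu u^2+B,\quad \Delta=\sqrt{\Sigma^2-4AB}.
\]
We shall prove that $N^{-1}\ln\langle T_a^{\nu N}\rangle\to\Lambda(\nu)$ as $N\to\infty$, where
\begin{equation}
\Lambda(\nu)=\nu\left[-(u_0+\gamma)Z+\int_{u_0}^1\ln\frac{\Sigma+\Delta}{2A}\,du\right],
\qquad \int_{u_0}^1\frac{du}{\Delta}=Z. \label{Lam}
\end{equation}

The second relation fixes $u_0$. To see this, write $\Sigma-2\sqrt{AB}=u_0-h(u)$ with $h=u-(\sqrt A-\sqrt B)^2$. Let $u_1$ be the only point of $(0,1)$ at which $A=B$. The slope of $h$ is 1 at $u_1$ and $-\infty$ at 1. Its maximum $u_c$ on $[u_1,1]$ thus exceeds $u_1$ and is attained at a point of $(u_c,1)$. For $u_c<u_0\le1$ we have $A>B$ and $\Delta>0$ on $[u_0,1]$, whereas for $u_0=u_c$ the polynomial $\Delta^2$ has a multiple zero inside the interval. The second integral in Eq.\ (\ref{Lam}) therefore falls from $\infty$ to 0, with negative derivative, as $u_0$ goes from $u_c$ to 1. Hence $u_0\in(u_c,1)$ is unique, and both it and the expression for $\Lambda$ are analytic in $\nu>-1$.

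The first step of the proof is to prescribe the outgoing wave in place of the incoming one. Write $b(z)=X(z)w$ with $w=b(0)$ a unit vector, so that $t=X^{-1}$ and $c=rb$. The map $w\mapsto e=Xw/|Xw|$ of the unit sphere has the Jacobian $|\det X|^2|Xw|^{-2N}$, familiar from the theory of products of random matrices. Since $T_a=|Xw|^{-2}$,
\begin{equation}
\langle T_a^q\rangle=\left\langle|\det X|^2\,|b(Z)|^{-2(N+q)}\right\rangle , \label{jac}
\end{equation}
where $w$ is now uniformly distributed. From Eq.\ (\ref{model}),
\begin{equation}
|\det X|^2=e^{N(1+\gamma)Z+M_0},\qquad M_0=2\,{\rm Re}\int_0^Z{\rm tr}(dW\,r). \label{det}
\end{equation}
Because $\|r\|\le1$, the quadratic variation of the martingale $M_0$ grows at a rate of at most 4, whatever the value of $N$. The problem is thereby reduced to the evolution of a single wave.

Let $U=|b|^2+|c|^2$, $f=|b|^2-|c|^2$ and $\zeta=b^{\rm T}c$. The flux $f$ has no noise, $df=\gamma U\,dz$, and $f(0)=1$. For $\beta=1$, the drifts of $U$ and $\zeta$ are $2U+\gamma f$ and $2\zeta$. Their covariances, in units of $dz/N'$, are
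\[
(dU)^2=2(U^2-f^2)+8|\zeta|^2,\quad dU\,d\zeta=4U\zeta,\quad (d\zeta)^2=4\zeta^2,\quad |d\zeta|^2=U^2+f^2 .
\]
For $\beta=2$, $U$ has the same drift and $(dU)^2=2(U^2-f^2)$. Define $Y=U/f$, and let $E=(U^2-4|\zeta|^2)^{1/2}/f$ for $\beta=1$ and $E=Y$ for $\beta=2$. Then $1\le E\le Y$, and It\^o's formula gives
\begin{eqnarray}
dY&=&(2Y+\gamma-\gamma Y^2)\,dz+{\rm noise},\nonumber\\
dE&=&\left[2E-\gamma Y\frac{E^2-1}{E}-\frac{2\delta_{\beta1}}{N'}\frac{E^2+1}{E}\right]dz+{\rm noise}. \label{YE}
\end{eqnarray}
The covariances, in units of $2\,dz/N'$, are
\begin{equation}
(dY)^2=2Y^2-E^2-1,\quad (dE)^2=E^2-1,\quad dY\,dE=Y(E^2-1)/E. \label{cov}
\end{equation}

Take $\nu>0$ first. Let $u(z)$ solve $u'=\Delta(u)$ with $u(0)=u_0$, so that $u(Z)=1$. Put $m=\nu u(z)$ and $\theta=\ln[(1+E)/2]$, and consider
\begin{equation}
\Psi=(1+\gamma)z-(1+\nu)\ln f-(1+m)\theta+\frac{\gamma}{2}(Y-E). \label{psi}
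\end{equation}
It vanishes at $z=0$. Since $|b|^2=f(1+Y)/2$, it satisfies
\begin{equation}
\Psi(Z)\ge(1+\gamma)Z-(1+\nu)\ln|b(Z)|^2, \label{end}
\end{equation}
with equality when $Y=E$.

Let $K$ be the drift of $\Psi$, without its terms of order $1/N'$, plus $N'(d\Psi)^2/(2\,dz)$. With $p=\partial\Psi/\partial E=-(1+m)/(1+E)-\gamma/2$, Eqs.\ (\ref{YE}) and (\ref{cov}) give
\begin{eqnarray}
K&=&1+\gamma-m'\theta-\nu\gamma Y+2pE+(p^2-\gamma^2/4)(E^2-1)\nonumber\\
&=&H(m,\theta)-m'\theta-\nu\gamma(Y-E), \label{K}
\end{eqnarray}
where
\[
H(m,\theta)=m^2+\gamma(\nu-2m)-m(1+m)e^{-\theta}-2\gamma(\nu-m)e^{\theta}.
\]
The last term of Eq.\ (\ref{psi}) was chosen so that the terms in $Y^2$ and $pY$ cancel. This cancellation is the reason that the result does not depend on $\beta$.

In terms of $u$, we have $H=\nu[\nu u^2+\gamma(1-2u)-Ae^{-\theta}-Be^\theta]$. Thus $K$ is concave in $\theta$ and decreases with $Y-E$. Its maximum $K_*$ lies at $Y=E$ and $Ae^{-\theta}-Be^\theta=\Delta$, that is, at
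\[
e^{-\theta_*}=\frac{\Sigma+\Delta}{2A}.
\]
At this point $Ae^{-\theta}+Be^\theta=\Sigma$, so that $H=-\nu(u_0+\gamma)$. Consequently $\int_0^ZK_*\,dz$ equals the expression for $\Lambda(\nu)$ in Eq.\ (\ref{Lam}). Also $\theta_*(0)=0$, because $\Sigma=A+B$ and $\Delta=A-B$ at $u_0$.

We now bound the moments from both sides by the exponential change of measure of small-noise theory \cite{DZ}. Let $M$ be the martingale part of $N'\Psi+M_0$, let $[M]$ be its quadratic variation, and put ${\cal E}=\exp(M-[M]/2)$. Then
\begin{equation}
e^{N'\Psi(Z)+M_0}={\cal E}\exp\left(N'\int_0^ZK\,dz+R\right),\qquad |R|\le C\sqrt N\,[Z+\ln f(Z)], \label{mart}
\end{equation}
with $C$ independent of $N$. Indeed, $R$ has three parts. The terms omitted from the drift contribute at a rate $O(1+\gamma Y)$, and $[M_0]$ contributes at a rate $O(1)$. The covariation of $N'\Psi$ with $M_0$ contributes at a rate $O(\sqrt N)(1+\gamma Y)$, by the Cauchy-Schwarz inequality. Finally, $\int_0^Z\gamma Y\,dz=\ln f(Z)$.

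For the upper bound we use $K\le K_*$, $f\le|b|^2$ and $\langle{\cal E}\rangle\le1$. Equations (\ref{jac}), (\ref{det}), (\ref{end}) and (\ref{mart}) then give
\[
\langle T_a^q\rangle\le e^{N\Lambda(\nu)+O(\sqrt N)},\qquad q=(1+\nu)N'-N+C\sqrt N .
\]
The shift in $q$ does not affect the limit, since the moments decrease with $q$ and $\Lambda$ is continuous.

For the lower bound, we weight the samples by ${\cal E}$, stopped when $(Y,E)$ leaves a tube of width $\epsilon$ about the path $Y=E=2e^{\theta_*}-1$. By Girsanov's theorem, the drifts of $Y$ and $E$ gain their covariations with $M$. Inside the tube the noise and the contribution of $M_0$ are $O(N^{-1/2})$. The remaining drift is smooth and leaves the line $Y=E$ invariant. On this line it is
\[
\theta'=-2m+(1+2m)e^{-\theta}-2\gamma(e^\theta-1)=-\partial H/\partial m .
\]
The function $\theta_*$ solves this equation, because $H(m,\theta_*)$ is constant and $m'=\partial H/\partial\theta\ne0$ along it. By Gronwall's inequality, the weighted probability of staying in the tube tends to 1. In the tube, $K-K_*$ and the difference between the two sides of Eq.\ (\ref{end}) are $O(\epsilon)$, and $f$ is bounded. Hence $\langle T_a^{\nu N}\rangle\ge\exp[N\Lambda(\nu)-O(\epsilon)N-o(N)]$. Letting $\epsilon\to0$ proves Eq.\ (\ref{Lam}) for $\nu>0$.

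Negative orders are reached through the transmission eigenvalues $\tau$ of $t^\dagger t$. Equation (\ref{model}) gives
\[
dt=-t\,dW\,r-\frac{1+\gamma}{2}\,t\,dz,\qquad dr=dW^\dagger-r\,dW\,r-(1+\gamma)\,r\,dz .
\]
Consider the traces, divided by $N$, of all products of at most $k$ factors $t^\dagger t$ and $r^\dagger r$. The noise in each factor has the form $Q\,dW\,r+{\rm H.c.}$, with $Q=-t^\dagger t$ or $1-r^\dagger r$. Contracting $dW$ with $dW^\dagger$ splits a trace into two traces from the same family. Up to $O(1/N)$, the drifts are therefore $\beta$-independent polynomials in these traces; this is the hierarchy of Ref.\ \cite{Br}. The martingale parts have quadratic variation $O(N^{-2})$, since $\|t\|,\|r\|\le1$, and so have Gaussian tails on the scale $1/N$. By Gronwall's inequality, the traces fluctuate by $O(1/N)$, and a fixed deviation has a probability exponentially small in $N^2$. The eigenvalue distribution thus converges to a nonrandom measure $\mu$ on $[0,1]$. This measure has no mass at 0, because $N^{-1}\ln\det t^\dagger t$ has a finite limit by Eq.\ (\ref{det}).

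For a given sample, the averages over $e$ are
\begin{eqnarray*}
\langle T_a^{-q}\rangle_e&=&\frac{\Gamma(N)}{\Gamma(q)\Gamma(N-q)}\int_0^\infty\frac{x^{q-1}\,dx}{\det(1+xt^\dagger t)}\qquad(0<q<N),\\
\langle T_a^{q}\rangle_e&=&\frac{\Gamma(N)}{\Gamma(N+q)}\,\frac{\partial^q}{\partial y^q}\,\frac{1}{\det(1-yt^\dagger t)}\bigg|_{y=0}\qquad(q=0,1,2,\ldots).
\end{eqnarray*}
Laplace's method applies to the first, with $y=-x$. Large $x$ and the exceptional samples are negligible there, because $1/\det(1+xt^\dagger t)\le x^{-N}|\det X|^2$ and $\langle|\det X|^4\rangle=e^{O(N)}$. The Taylor coefficients in the second, weighted by $y^q$ with $0<y<1$, are proportional to the log-concave distribution of a sum of $N$ independent geometric variables. Choosing $y$ so that the mean of this sum is $q$ gives the saddle-point estimate. Both evaluations lead to
\begin{equation}
\lim_{N\to\infty}\frac{\ln\langle T_a^{\nu N}\rangle}{N}=\nu\ln\frac{\nu}{y}-(1+\nu)\ln(1+\nu)-\int\ln(1-y\tau)\,d\mu,\qquad
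\nu=\int\frac{y\tau\,d\mu}{1-y\tau}. \label{sph}
\end{equation}
This is the known relation between rank-one spherical integrals and the $S$ transform \cite{MP,Hus}. As $y$ goes from $-\infty$ to 1, $\nu$ increases from $-1$ to a positive value, and the right side of Eq.\ (\ref{sph}) is analytic in $\nu$ on this interval. It agrees with Eq.\ (\ref{Lam}) for small positive $\nu$, and hence throughout. This completes the proof of Eq.\ (\ref{Lam}). Differentiating Eq.\ (\ref{sph}) also gives
\begin{equation}
y=\frac{\nu}{1+\nu}\,e^{-\Lambda'(\nu)}, \label{Str}
\end{equation}
which determines $\mu$ at every length and absorption.

To pass to the diffusive limit, set $\nu=n/Z$, $u_0=\kappa/Z$ and $\gamma=\alpha^2/2Z^2$. Then $Z\Sigma\to S$ and $Z\Delta\to D$, and the condition on $u_0$ becomes Eq.\ (\ref{kappa}). That equation has exactly one solution. Its left side decreases to 0 as $\kappa$ grows, and it diverges at
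\[
\kappa_c=\max_u\,[2\alpha\sqrt{u(1-u)}-nu^2],
\]
where $D^2$ has a multiple zero. With $\sigma=ZT_a$, we find $g^{-1}\ln\langle\sigma^{ng}\rangle\to nG(n)$, where
\begin{equation}
G(n)=\max_{\kappa\ge\kappa_c}\left[-\kappa+\int_0^1\ln\frac{S+D}{2u}\,du\right]. \label{G}
\end{equation}
The bracket is concave in $\kappa$, and Eq.\ (\ref{kappa}) is the condition for its maximum. It follows that $G'=\int_0^1u^2\,du/D$.

The functions $\Lambda$ and $nG$ are convex, being limits of logarithms of moments, and they are analytic and not linear. The G\"artner-Ellis theorem \cite{DZ} therefore gives the tail probabilities at each $Z$ by Legendre transformation, and convexity allows the limit $Z\to\infty$ to be taken in the transform. The result is $\ln\sigma=G+nG'$ and $I=n^2G'$, which is Eq.\ (\ref{rate}).

To evaluate $G+nG'$, let $v=(S+D)/2$, which satisfies $v^2-Sv+\alpha^2u(1-u)=0$. Then $dv/du=[2nuv-\alpha^2(1-2u)]/D$. We integrate $\ln v$ by parts and use $\int_0^1S\,du/D=\kappa+nG'$ to obtain
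\[
G+nG'=\ln(\kappa+n)-\int_0^1\frac{(S-D)\,du}{2(1-u)D}.
\]
At $n=0$, the substitution $2u-1=\sinh x/\sinh\alpha$ shows that $\kappa=\kappa_0\equiv\alpha\coth\alpha$ and $du/D=dx/2\alpha$. Moreover $\partial G(0)/\partial\alpha=(1-\kappa_0)/\alpha$, and $G(0)$ vanishes at $\alpha=0$. Thus $e^{G(0)}=\alpha/\sinh\alpha$. By Eq.\ (\ref{Str}) at $\nu\to0$, this is $Z\langle T_a\rangle$, so that $\langle T\rangle=g\alpha/\sinh\alpha$. Dividing $\sigma$ by its average gives Eq.\ (\ref{sa}).

Both known limits are contained in this solution. As $\alpha\to0$, Eq.\ (\ref{kappa}) is solved by $n=\varphi\tan\varphi$ and $\kappa=\varphi\cot\varphi$. Then $s_a=2\varphi/\sin2\varphi$ and $I=\varphi\tan\varphi-\varphi^2$, which is the saddle-point inversion of Eq.\ (\ref{old}). As $\alpha\to\infty$ at fixed $n$, the unit weight $du/D$ concentrates at $u=1/2$. Then $G'\to1/4$ and $I\to\ln^2s_a$, which is the lognormal law of Ref.\ \cite{Br}.

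We next consider the cumulants. In the diffusive limit, Eqs.\ (\ref{sph}) and (\ref{Str}) read
\begin{equation}
\sum_{k\ge1}\langle{\rm tr}\,(t^\dagger t)^k\rangle\,y^k=gn,\qquad y=\frac{n}{\sigma(n)}, \label{eig}
\end{equation}
which sums the hierarchy of Ref.\ \cite{Br} for these traces. To leading order, $\langle s_a^k\rangle_c=(k-1)!\,\langle{\rm tr}\,(t^\dagger t)^k\rangle/\langle T\rangle^k$. This relation \cite{KK} requires only isotropy and the smallness of the fluctuations of the traces, shown above. Lagrange inversion of Eq.\ (\ref{eig}) then gives every cumulant in terms of the function $s_a(n)$ of Eq.\ (\ref{sa}):
\begin{equation}
\langle s_a^k\rangle_c=\frac{g^{1-k}}{k}\,\frac{d^{k-1}}{dn^{k-1}}\,s_a(n)^k\bigg|_{n=0}. \label{cum}
\end{equation}

The low cumulants can also be reached through the hierarchy, and they serve as checks. The second is
\[
\langle s_a^2\rangle_c=\frac{2G'(0)}{g}=\frac1g\left(\frac12+\frac{\coth\alpha}{4\alpha}-\frac{1}{4\sinh^2\alpha}\right),
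\]
in agreement with Eqs.\ (9a) and (13a) of Ref.\ \cite{Br}. For the third we need $G''=J_2^2/J_0-J_4$, where $J_k=\int_0^1u^kS\,du/D^3$. At $n=0$ the substitution used above makes these integrals elementary, and
\begin{equation}
\frac{\langle s_a^3\rangle_c}{\langle s_a^2\rangle_c^2}=3+\frac{3G''(0)}{4G'(0)^2}
=3-\frac{3\alpha^2}{2}\,\frac{8\kappa_0-7-(\kappa_0-1)(2\kappa_0+1)/\sinh^2\alpha}{(2\alpha^2+\kappa_0-\alpha^2/\sinh^2\alpha)^2}. \label{ratio}
\end{equation}
The limits are the known values $12/5$ \cite{NvR} and 3 \cite{Br}. For small $\alpha$ the ratio is $12/5-3\alpha^2/700+O(\alpha^4)$, so that it is remarkably insensitive to moderate absorption.

The three samples of Ref.\ \cite{SG} with $L=50$, 66.7 and 200 cm have $\alpha\approx1.25$, 1.67 and 5. For these, Eq.\ (\ref{ratio}) gives 2.40, 2.41 and 2.59, while a single fit to the measurements gave $2.38\pm0.05$. The one-parameter description near the peak is thus accounted for in the two shorter samples. The longest has $g\approx2$, where a leading-order result is not quantitatively reliable, and we do not explain the difference of about 9\% there.

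We now turn to the tails. For $n\to-\infty$, we have $\kappa_c=|n|+o(1)$. The bounds $S/2\le v\le S$ then give $G=n+\ln|n|+O(1)$. Hence $I\sim\frac14\ln^2s_a$ as $s_a\to0$, for every $\alpha$.

For $n\to+\infty$, we have $\kappa_c=\frac32\alpha(\alpha/2n)^{1/3}+O(1/n)$, and $G-\ln n+1$ is the maximum of $-\kappa+\int_0^1\ln(v/nu^2)\,du$. Since $v\le S$, this quantity is at most $-\kappa+\pi\sqrt{\kappa/n}$, which decreases for $\kappa\ge\kappa_c$ when $n$ is large. On the other hand, $v\ge S/2$ and $v=S-\alpha^2u(1-u)/v$ imply
\[
\frac{v}{nu^2}\ge\max\left(\frac12,\;1-\frac{2\alpha^2}{n^2u^3}\right),
\]
so that the integral is at least $-O(n^{-2/3})$. Therefore $G=\ln n-1-\kappa_c+O(n^{-2/3})$. The two asymptotic forms of $G$ confirm that Eq.\ (\ref{sa}) covers all $s_a>0$. The Legendre transform of the second is
\begin{equation}
I=\sigma+3\left(\frac{\alpha^2\sigma}{4}\right)^{2/3}+O(\sigma^{1/3}),\qquad
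\sigma=\frac{\alpha\,s_a}{\sinh\alpha}\to\infty . \label{tail}
\end{equation}
The far tail is thus $\exp(-\langle T\rangle s_a)$, multiplied by a stretched exponential which is absent without absorption. It is neither lognormal nor of the form $\exp(-g's_a)$. For $\alpha=5$, the rate $\langle T\rangle$ is about 18 times smaller than $g'$, although this asymptote lies far outside the range measured in Ref.\ \cite{SG}.

Equation (\ref{tail}) also settles the question of one-parameter scaling for $g\gg1$. A convex function with $I/\sigma\to1$ has slope at most 1, and so cannot exceed $\sigma$ by an unbounded amount. Hence $I$ is not convex in $s_a$ for any $\alpha>0$. The exponent that follows from Eq.\ (\ref{old}) is convex for every choice of $g'$, and no such choice can reproduce the distribution.

The loss of convexity has a direct physical meaning. The slope $dI/d\sigma=n/\sigma$ is the variable $y$ of Eq.\ (\ref{eig}), and we have just shown that it has a stationary point at positive $n$. Let $n_*$ be the first one. The inverse function $n(y)$ is analytic for $0\le y<y(n_*)$ and singular at $y(n_*)$. Since it generates the moments of a positive density, its first positive singularity is at $1/\tau_{\max}$, where $\tau_{\max}$ is the upper edge of the eigenvalue density. Therefore
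\begin{equation}
\tau_{\max}=\frac{\sigma(n_*)}{n_*},\qquad
g\,\frac{dI}{ds_a}\bigg|_{n_*}=\frac{\langle T\rangle}{\tau_{\max}}. \label{edge}
\end{equation}
For large $\alpha$ this gives $n_*\to2$ and $\tau_{\max}\simeq\alpha e^{1-\alpha}$, as found in Ref.\ \cite{Br}. On a semilogarithmic plot, the distribution looks exponential near this first inflection point. Its slope there, measured with unshaped illumination, gives the upper edge of the range of transmission available to wavefront shaping.

In conclusion, we have found the distribution of total transmission in an absorbing many-mode waveguide for all values of $L/L_a$ and of $s_a$, in both symmetry classes. The result is exact for the leading term of $\ln P(s_a)$ at large $g$ within the isotropic model. It does not give the prefactor, nor the corrections which matter when $g$ is near unity. The distribution depends on the two parameters $N\ell/L$ and $L/L_a$. The second has little effect on the third cumulant ratio at moderate absorption, but it controls the inflection point and the tail, where a measurement could distinguish the present result from one-parameter scaling.

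\end{document}
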